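\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Five Components of the Center Variety]
{A Computer-Free Proof for Five Components of the Center Variety in Degree 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Von Bothmer obtained five codimension $9$ components of the degree $3$ center
variety from curves with quasi-homogeneous singularities. We give a shorter
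proof that can be checked by hand. Integrability is read off from explicit
first integrals, and the tangent spaces are bounded by moving a pole across a
path of integration.
\end{abstract}

\maketitle

\section{Introduction}

Consider a differential form $\omega=x\,dx+y\,dy+\cdots$, where the dots stand
for terms of degree $2$ and $3$. We say that $\omega$ is in {\sl normal form}.
Following Poincar\'e \cite{Poincare}, one constructs a formal series
$F=x^2+y^2+\cdots$ with
\begin{equation}\label{eFocal}
 dF\wedge\omega=\sum_{j\ge1}s_j\,(x^{2j+2}+y^{2j+2})\,dx\wedge dy .
\end{equation}
The coefficients of $F$ and the {\sl focal values} $s_j$ are polynomials in the
$14$ free coefficients of $\omega$. The center problem asks for the components
of the {\sl center variety} $\{s_1=s_2=\dots=0\}\subset\CC^{14}$.

The analogous problem in degree $2$ was solved by Dulac \cite{Dulac}. In degree
$3$, \.Zo\l\c adek \cite{Zoladek} listed many families of centers, and
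experiments over finite fields predict many more \cite{survey}. Von Bothmer
\cite{vB} proved that five of the predicted components exist. They belong to
the curve configurations in Table \ref{tConfig}, which carry the labels used in
\cite{vB}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{7.2cm}|c|}
\hline
case & configuration $U$ & integrating factor\\ \hline
9.6 & three concurrent lines $L_1,L_2,L_4$, a line $L_3$ parallel to $L_4$, and
 a conic $Q$ through $L_1\cap L_2$ and $L_3\cap L_4$
 & $L_4/(L_1L_2L_3Q)$\\ \hline
9.8 & a $3$-cuspidal quartic $C$ and a tangent $L$
 & $C^{-5/6}L^{-2/3}$\\ \hline
9.9 & a parabola $Q$ and three tangents $L_1,L_2,L_3$
 & $Q^{-1/2}/(L_1L_2L_3)$\\ \hline
9.10 & a $3$-cuspidal quartic $C$ touching the line at infinity
 & $C^{-5/6}/\ell$\\ \hline
9.14 & a line $L$, a parabola $Q_2$, and a conic $Q_1$ through their points at
 infinity & $1/(LQ_1Q_2)$\\ \hline
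\end{tabular}
\medskip
\caption{The five configurations.}\label{tConfig}
\end{table}

\begin{thm}[von Bothmer]\label{tMain}
Fix a row of Table \ref{tConfig}. Let $\sF$ be the closure of the set of degree
$3$ forms that have a general configuration $U$ of this type as an integral
curve. In case 9.10 take instead the products $\ell\omega_0$, where $\ell$ has
degree $1$ and $\omega_0$ is a degree $2$ form with integral curve $U$.
\begin{enumerate}
\item $\sF$ is irreducible of dimension $10$, that is, $9$ up to scaling. Its
general member has a center and the integrating factor in the table.
\item $\sF$ gives a reduced component of codimension $9$ of the center variety.
More precisely, near a general member in normal form the scheme
$\{s_1=s_2=\dots=0\}$ is smooth of dimension $5$ and consists of members of
$\sF$.
\end{enumerate}
\end{thm}

The proof in \cite{vB} has three ingredients. The forms are counted by means of
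Tjurina numbers, linkage and semicontinuity, building on \cite{CLPW}. They are
shown to be integrable by evaluating cofactors at the singular points of $U$.
Finally, computer algebra verifies the genericity hypotheses and bounds the
tangent space through the derivatives of the focal values. The sequel
\cite{vB2} extends this approach to codimension $11$.

None of the three is needed here. We write down the forms and their first
integrals directly. For the tangent space we use that a tangent vector has
vanishing periods on the ovals around the center. This idea goes back to
Ilyashenko \cite{Ilyashenko} and was developed for logarithmic forms in
\cite{Movasati} and \cite{GM}. Those papers study the monodromy of an oval as
its level varies. We vary the parameters of the family instead. Tangent vectors
can be chosen rational in the parameters, whereas an integral changes when a
pole crosses its path. A single vanishing integral therefore gives several
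linear conditions.

Section \ref{sTangent} reduces the theorem to a statement on periods, and
Section \ref{sPeriods} extracts the linear conditions. Section \ref{sCofactors}
gives a short common proof of the cofactor formulas of \cite{vB}, the other main
result of that paper; it is independent of the rest. Theorem \ref{tMain} is
proved in Section \ref{sConstructions}. The configurations and their integrating
factors are von Bothmer's discovery. We do not revisit his comparison with
\.Zo\l\c adek's list or with the experimental data.

\section{Preliminaries}

Let $V$ be the $20$-dimensional space of forms $P\,dx+Q\,dy$ with
$P,Q\in\CC[x,y]$ of degree at most $3$. By the restriction of a form to a curve
we mean its pullback, and ``linear'' means of degree at most $1$.

\begin{defn}
A reduced curve $\{C=0\}$ is an {\sl integral curve} of $\omega$ if $\omega$
restricts to zero on it. Then $dC\wedge\omega=CK$ for a $2$-form $K$, the
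{\sl cofactor}. If $\mu\omega=dH$, we call $\mu$ an {\sl integrating factor} and
$H$ a {\sl first integral}. A {\sl center} is a point near which this holds with
$\mu$ a holomorphic unit, and at which $H$ has a nondegenerate critical point.
\end{defn}

\begin{rem}\label{rWedge}
If $C$ is an integral curve of both $\omega$ and $\theta$, then $C$ divides
$\omega\wedge\theta$. Indeed, both forms are multiples of $dC$ at the smooth
points of $C$.
\end{rem}

\begin{rem}\label{rParabola}
Restriction to the parabola $z\mapsto(z,z^2)$ maps $V$ onto the space of forms
$r(z)\,dz$ with $\deg r\le7$. So the forms in $V$ with a given parabola as an
integral curve make up a space of dimension $12$.
\end{rem}

\section{Periods and the Tangent Space}\label{sTangent}

Near a center choose coordinates $X,W$ with $H=XW$. Let $\gamma_h$ be the circle
$XW=h$, $|X|=|W|$.

\begin{defn}
We denote by $T$ the space of all $\theta\in V$ whose {\sl periods}
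$\oint_{\gamma_h}\mu\theta$ vanish for small $h$.
\end{defn}

The quotient of two integrating factors is constant on $\gamma_h$, so $T$ does
not depend on $\mu$. If $d(\mu\theta)=D\,dW\wedge dX$ with
$D=\sum D_{ij}X^iW^j$, then termwise integration gives
\begin{equation}\label{eDiagonal}
 \oint_{\gamma_h}\mu\theta=2\pi i\sum_{n\ge0}D_{nn}\frac{h^{n+1}}{n+1}.
\end{equation}

\begin{prop}\label{pCriterion}
Let $\sF$ be an irreducible $10$-dimensional family of forms in $V$ with a
marked center, invariant under affine coordinate changes. If $\dim T\le10$ for
one member, then $\sF$ satisfies part (2) of Theorem \ref{tMain}.
\end{prop}

\begin{proof}
The affine maps that bring a member into normal form make up a coset of $O(2)$.
Hence the normal forms in $\sF$ have dimension $10+1-6=5$. By semicontinuity it
suffices to show that the Zariski tangent space at the given member $\omega$ has
dimension at most $5$.

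Let $\theta$ be a tangent vector. Differentiating \eqref{eFocal} in the
direction $\theta$ gives $dF\wedge\theta+dF_1\wedge\omega=0$ for a formal series
$F_1$. As $F$ is a formal first integral, $F=\psi(H)$ with $\psi'(0)\ne0$. Thus
$\psi'(H)\mu\theta-dF_1$ is a multiple of $\omega$, and termwise integration
over $\gamma_h$ shows that $\theta\in T$. So the tangent space lies in the
kernel of the map that sends an element of $T$ to its terms of degree $\le1$.

For an affine vector field $\xi$ the Lie derivative $L_\xi\omega$ lies in $T$,
since $\mu L_\xi\omega=d(\xi H)-(\xi\mu)\omega$. The lowest terms of these forms
include $dx$, $dy$, $d(x^2)$, $d(xy)$ and $d(y^2)$. The map therefore has rank
at least $5$, and its kernel has dimension at most $5$.
\end{proof}

\begin{lem}\label{lRational}
Suppose that $\omega$, its center and $d\mu/\mu$ are defined over a field $\KK$
of rational functions in some parameters. Then there are forms with coefficients
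in $\KK$ that give a basis of $T$ for all parameter values outside countably
many hypersurfaces.
\end{lem}

\begin{proof}
All $D_{nn}$ vanish if and only if $D=XB_X-WB_W$ for a formal series $B$. So
$\theta\in T$ if and only if
$d\theta+\frac{d\mu}{\mu}\wedge\theta=dB\wedge\omega$ can be solved for $B$ to
every finite order at the center. For each order this is a linear system over
$\KK$.
\end{proof}

From now on we regard $T$ as the $\KK$-vector space spanned by these forms. By
continuity their periods vanish wherever they are defined. The lemma holds
equally for any other finite-dimensional space of polynomial forms.

\section{Periods and Integral Curves}\label{sPeriods}

We first push the ovals out to the integral curves.

\begin{defn}
A {\sl cell} is a compact curvilinear polygon $\Delta$ in a real coordinate
chart together with a real first integral $F$, with the following properties.
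The function $F$ is continuous on $\Delta$, analytic inside, and zero exactly on
$\partial\Delta$. Its only interior critical point is the center.
\end{defn}

\begin{lem}\label{lCell}
Let $\theta\in T$, and let $\mu$ be an integrating factor on the interior of a
cell. Then $\mu\theta$ has integral zero over every interior level curve of $F$.
If $\mu\theta$ is continuous on $\Delta$ and $d(\mu\theta)$ is integrable, then
$\int_{\partial\Delta}\mu\theta=0$.
\end{lem}

\begin{proof}
The level curves form one analytic family of ovals, and the small ones are the
cycles $\gamma_h$. This gives the first claim. By Stokes' theorem $d(\mu\theta)$
has integral zero over the inside of each oval, hence over $\Delta$. Now apply
Stokes' theorem to $\Delta$.
\end{proof}

\begin{rem}\label{rSide}
Suppose that $\mu\omega=dF/F$ and that $\mu\theta$ has at most simple poles
along the sides. Suppose that $F$ vanishes to order $\lambda$ on one side and to
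higher order on the others. Then the lemma applies to $F^{1/\lambda}\mu\theta$,
and this form vanishes on the other sides. So its integral over the chosen side
is zero.
\end{rem}

The next statement is the key step. Its proof is the classical computation of
the monodromy of a hypergeometric integral. For distinct $z_1,\dots,z_e\in\KK$
and for $\nu_1,\dots,\nu_e\in\KK$ put
\[
 \Pi=\prod_j(z-z_j),\qquad \Psi=\prod_j(z-z_j)^{\nu_j}.
\]
Constant factors in $\Pi$ and $\Psi$ will not matter.

\begin{prop}\label{pMove}
Assume that $z_3,\dots,z_e$ are among the parameters, that $z_1,z_2$ do not
depend on them, and that none of $\nu_3,\dots,\nu_e$ is a positive integer. Let
$r\in\KK[z]$. Suppose that on a nonempty open set of real parameter values we
have $\nu_1,\nu_2>0$, the segment $[z_1,z_2]$ contains no other $z_j$, and
\[
 \int_{z_1}^{z_2}\Psi\,\frac r\Pi\,dz=0 .
\]
Then $\Psi r/\Pi=(\Psi N)'$ for a polynomial $N\in\KK[z]$. If all $\nu_j$ are
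integers, the same holds over any finite extension of $\KK$.
\end{prop}

\begin{proof}
Fix general parameter values in the open set. Put $G=\int_{z_1}^z\Psi r/\Pi$ and
$N=G/\Psi$. Integrating power series shows that $N$ is holomorphic at $z_1$, and
also at $z_2$ because $G(z_2)=0$.

Join $z_3,\dots,z_e$ to a small circle about $z_2$ by disjoint arcs that avoid
the segment. Let one $z_j$ travel along its arc, once around the circle, and
back. The integral is meromorphic in the parameters, if near the end points we
define it by termwise integration. So it remains zero. But $z_j$ drags the path
along, and on its return the segment has acquired a loop $\delta_j$ around
$z_j$. Continuation along $\delta_j$ takes $\Psi$ and $G$ to $\epsilon\Psi$ and
$\epsilon G+\kappa$ with constants $\epsilon,\kappa$. Up to a nonzero factor the
new integral is $\epsilon G(z_2)+\kappa=\kappa$. Hence $\kappa=0$, and $N$ is
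unchanged along $\delta_j$.

The $\delta_j$ and the loops about $z_1,z_2$ generate the fundamental group of
$\CC\setminus\{z_1,\dots,z_e\}$. So $N$ is single valued. It has moderate growth
and is therefore rational. A pole of order $k\ge1$ at $z_j$ would give
$N'+N\Psi'/\Psi=r/\Pi$ a pole of order $k+1$, as $\nu_j\ne k$. Thus $N$ is a
polynomial. The equation for $N$ is linear, so it can be solved over $\KK$.

Over a finite extension, let $z_j$ go around the circle several times, until the
coefficients of $r$ return to their values. For integer exponents this only
multiplies $\kappa$ by the number of turns.
\end{proof}

Comparing leading terms, we obtain for $N\ne0$
\begin{equation}\label{eDegree}
 \deg r=\deg N+e-1\qquad\text{unless}\qquad \deg N=-\textstyle\sum_j\nu_j .
\end{equation}
We shall mostly use the following two cases.

\begin{example}\label{xLine}
Let $e=3$ and $\sum\nu_j>0$. If $r$ is linear, then $r=0$. If $\deg r\le2$, then
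$r$ is a constant multiple of $\Pi\Psi'/\Psi$.
\end{example}

\begin{example}\label{xParabola}
Let $p=(z-a_1)(z-a_2)(z-a_3)$, and work over a finite extension of
$\CC(a_1,a_2,a_3)$. The polynomials $r$ of degree $\le7$ with
\[
 \int_{-1}^1\frac{(z^2-1)\,r}{p^3}\,dz=0
\]
form a space of dimension at most $4$. To see this take $\Psi=(z^2-1)^2/p^2$ and
$e=5$. Then \eqref{eDegree} gives $\deg N\le3$.
\end{example}

\section{Singularities and Cofactors}\label{sCofactors}

In \cite[Section 5]{vB} the ratio $\eta=(K_1:\dots:K_r:d\omega)$ is determined
in three situations, each time by computing a module of syzygies. All three
follow from Remark \ref{rWedge}, used as in Saito's criterion \cite{Saito}.

\begin{prop}
Let $C_1,\dots,C_r$ be integral curves of $\omega$ with cofactors $K_i$, such
that $C=\prod C_i$ is reduced.
\begin{enumerate}
\item Let $C$ be singular at $0$, and let the $C_i$ be quasi-homogeneous in
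local coordinates $x,y$ of weights $u,v>0$. If $r=1$ or $\deg C>u+v$, then
$(K_1,\dots,K_r,d\omega)(0)$ is a multiple of $(\deg C_1,\dots,\deg C_r,u+v)$.
\item Let $\omega$ have degree $d$, and let $C$ have more than $d+1$ distinct
points at infinity. Then the part of degree $d-1$ of $(K_1,\dots,K_r,d\omega)$
is a multiple of $(\deg C_1,\dots,\deg C_r,d+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Give $dx,dy$ the weights $u,v$. Every quasi-homogeneous curve is an integral
curve of $\varepsilon=ux\,dy-vy\,dx$. Let $\omega'$ be a form of weight $w$ with
a reduced quasi-homogeneous integral curve $C'$. The coefficient of
$\omega'\wedge\varepsilon$ has degree $w$ and is divisible by $C'$. If
$\deg C'>w$, it vanishes, and $\omega'=g\varepsilon$ for a polynomial $g$. By
Euler's relation a quasi-homogeneous $f$ then has cofactor
$(\deg f)\,g\,dx\wedge dy$, and $d\omega'=w\,g\,dx\wedge dy$.

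For (2) take $u=v=1$. Let $\omega'$ be the leading part of $\omega$, and $C'$
the product of the distinct linear factors of the leading part of $C$.

For (1) let $\omega'$ be the part of weight $u+v$. Comparing weights in
$dC_i\wedge\omega=C_iK_i$ shows that $C_i$ is an integral curve of $\omega'$
with cofactor $K_i(0)$. Also $d\omega'=d\omega(0)$. This settles the case
$\deg C>u+v$. Now let $r=1$ and $\deg C\le u+v$, say with $u\le v$. Being
reduced and singular, $C$ contains a monomial of order $\ge2$ divisible by $y$.
So $\deg C=u+v$, and we achieve $\omega'\wedge\varepsilon=0$ by subtracting a
constant multiple of $dC$ from $\omega'$. This changes neither the cofactor nor
$d\omega'$.
\end{proof}

\section{Constructions}\label{sConstructions}

We now prove Theorem \ref{tMain}. The configurations form irreducible families
of dimension $7$ in cases 9.9 and 9.10, and of dimension $9$ otherwise. For
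lines and conics this is a direct count. For the quartics, recall that
$3$-cuspidal quartics are the duals of nodal cubics and form a single projective
orbit of dimension $8$.

For general $U$ we shall find all the forms in question. They make up a space of
dimension $3$ in cases 9.9 and 9.10, and of dimension $1$ otherwise. Conversely,
a form belongs to only finitely many $U$. For the configurations of lines and
conics this holds because $U$ is determined up to finitely many choices by its
singular points in $\PP^2$, and these are among the finitely many singular
points of the foliation. For the quartics see Construction \ref{cQuartic}. Hence
$\sF$ is irreducible of dimension $10$. By Proposition \ref{pCriterion} it then
remains to show $\dim T\le10$.

\begin{constr}[case 9.9]
Substitute $x=s+t$ and $y=st$. We may assume that $Q=x^2-4y=(s-t)^2$ and
$L_i=(s-a_i)(t-a_i)$. Put $p(z)=\prod(z-a_i)$. For a polynomial $A(s,t)$ of
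degree $\le3$ in $s$ and $\le2$ in $t$ let
\begin{align*}
 \theta_A&=(s-t)\bigl(A(s,t)\,dt-A(t,s)\,ds\bigr)\\
 &=A(s,t)(dy-t\,dx)+A(t,s)(dy-s\,dx).
\end{align*}
The coefficients in the second line are symmetric and of degree $\le3$ in each
variable, so $\theta_A\in V$. By the first line and Remark \ref{rParabola}, the
$\theta_A$ are exactly the forms with integral curve $Q$. The $L_i$ are integral
curves if and only if $A=p(s)q(t)$ with $\deg q\le2$. This gives the
$3$-dimensional space of forms
\[
 \omega=(s-t)\,p(s)p(t)\,dH,\qquad H=\phi(t)-\phi(s),\qquad \phi'=q/p ,
\]
with the stated integrating factor. An affine change of $z$ induces one of
$(x,y)$, so we take $q=z^2-1$ and $\KK=\CC(a_1,a_2,a_3)$. The critical points of
$H$ are $(\pm1,\pm1)$, and $(s,t)=(-1,1)$ is a center.

\smallskip
{\sl The parabola.} Let the $a_i$ be real and large, and put $G=H/(t-s)$. Then
$3p(0)G$ is close to $s^2+st+t^2-3$. So the diagonal and the oval $G=0$ bound a
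cell in $s\le t$. Apply Lemma \ref{lCell} with the integrating factor
$G/(p(s)p(t))$, which vanishes on the oval and equals $q/p^3$ on the diagonal.
By Example \ref{xParabola}, the restrictions of the elements of $T$ to $Q$ span
a space of dimension at most $4$.

\smallskip
{\sl The lines.} Now let $\theta_A\in T$. Take $-1<a_1<a_2<1<a_3$ with $a_1$
close to $-1$. The residues $\lambda_i=q(a_i)/p'(a_i)$ have sum $1$. Moreover
$\lambda_2,\lambda_3>0$, while $\lambda_1$ is negative and close to $0$. With
$F=e^H$ the rectangle $[-\infty,a_1]\times[a_2,a_3]$ in $\PP^1\times\PP^1$ is a
cell. The orders of $F$ on its sides are $-\lambda_1,1,\lambda_2,\lambda_3$.
Remark \ref{rSide} for the side $s=a_1$ gives
\[
 \int_{a_2}^{a_3}\Psi\,\frac{A(a_1,t)}{p(t)}\,dt=0,\qquad
 \Psi=\prod_i(t-a_i)^{-\lambda_i/\lambda_1}.
\]
By Example \ref{xLine}, $A(a_1,t)$ is a multiple of $q(t)$. Since $T$ is
invariant under permutations of the $a_i$, so are $A(a_2,t)$ and $A(a_3,t)$.
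These are six independent conditions on $A$. Hence $\dim T\le4+(12-6)=10$.
\end{constr}

\begin{constr}[case 9.14]
We may assume that $L=y$ and $Q_2=1-x^2-y$. Then $Q_1$ is a linear combination
of $1,x,y,xy$. Put
\[
 F=\frac{y^2Q_2}{Q_1^2},\qquad \omega=yQ_1Q_2\,\frac{dF}F .
\]
The terms of degree $4$ cancel because $y^2x^2/(xy)^2$ is constant, so
$\omega\in V$.

Let $\theta\in V$ be any form with integral curve $U=yQ_1Q_2$. This projective
quintic has only nodes, and $\theta/U$ has logarithmic poles along it and no
other poles on $\PP^2$. Its residues are regular functions on complete curves,
hence constants (compare \cite{KC}). So $\theta/U$ is a linear combination of
$dy/y$, $dQ_1/Q_1$ and $dQ_2/Q_2$. The cancellation in degree $4$ forces
$\theta\in\CC\omega$.

On the parabola $Q_1$ restricts to an arbitrary cubic polynomial $p(x)$, with
roots $a_1,a_2,a_3$. If these are real and large, then after scaling $Q_1$ is
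close to $1$. For $Q_1=1$ the zeros of $\omega$ are $(\pm1,0)$ and
$(0,\frac23)$, and they are simple. So $\Delta=\{y\ge0,\ Q_2\ge0\}$ is a cell.
As parameters we use its center $(x_0,y_0)$ and the zero $c$ of $Q_1(x,0)$. They
determine $Q_1$ rationally up to scaling: the center imposes two linear
conditions, and the remaining pencil contains $(x-x_0)(y-y_0)$, which does not
vanish at $(c,0)$.

\smallskip
{\sl The parabola.} Apply Lemma \ref{lCell} with the integrating factor
$F/U=y/Q_1^3$. It vanishes on $L$ and equals $(1-x^2)/p^3$ on $Q_2$. By Example
\ref{xParabola}, the restrictions of the elements of $T$ to $Q_2$ span a space
of dimension at most $4$. We show that $T$ contains no form $Q_2\beta\ne0$ where
$\beta$ has linear coefficients. Such forms fill a $6$-dimensional space, so
Remark \ref{rParabola} then gives $\dim T\le4+(12-6)=10$.

\smallskip
{\sl The line.} Let $\theta=Q_2\beta\in T$, and let $\beta$ restrict to
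$r(x)\,dx$ on $L$. With $\mu=\sqrt F/U$ we have
$\mu\theta=\sqrt{Q_2}\,\beta/Q_1^2$. Lemma \ref{lCell} gives
\[
 \int_{-1}^1\frac{\sqrt{1-x^2}\;r}{(x-c)^2}\,dx=0 .
\]
Example \ref{xLine} with $\Psi=(1-x^2)^{3/2}/(x-c)$ shows that $r=0$.

\smallskip
{\sl The remaining forms.} Now take $\mu=1/U$. Since $r=0$, the form
$Q_1\mu\theta=\beta/y$ is a combination of $dx$, $dy$, $dy/y$ and $x\,dy/y$. As
$Q_1(x,0)$ is not constant, we can write
\[
 \mu\theta=\frac{\kappa_0\,dy/y+\kappa_1y\,dx+(\kappa_2+\kappa_3x)\,dy}{Q_1}
 +\kappa_4\frac{dQ_1}{Q_1}+\kappa_5\frac{dy}y .
\]
The last two terms have zero periods and can be dropped in Lemma \ref{lCell}. By
Stokes' theorem the period of $dy/(yQ_1)$ is $-\iint\partial_xQ_1/(yQ_1^2)$.
This is unbounded as the oval approaches $\partial\Delta$, while the other
periods stay bounded. So $\kappa_0=0$. The integral over $\partial\Delta$ now
reads
\[
 \int_{-1}^1\frac{\kappa_1(1-x^2)-2x(\kappa_2+\kappa_3x)}{p}\,dx=0 .
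\]
By Proposition \ref{pMove}, with $\Psi=1-x^2$ and $\Pi=(1-x^2)p$, the integrand
is a polynomial. It is therefore zero, and $\kappa_1=\kappa_2=\kappa_3=0$.
Finally $\beta=\kappa_4y\,dQ_1+\kappa_5Q_1\,dy$ has no quadratic terms, which
forces $\beta=0$.
\end{constr}

\begin{constr}[case 9.6]
Choose coordinates with $L_1=x+ay$, $L_2=y$, $L_3=x+b$ and $L_4=x$. Put
\[
 s=L_1/L_2=a+x/y,\qquad t=L_3=b+x .
\]
The conic $Q$ is a combination of $x,y,x^2,xy$, so $Q/y$ is a combination of
$1,s,t,st$. After rescaling, $Q=yE$ with $E=1-s-t+cst$. The critical points of
\[
 F=s^mt^nE
\]
are given by $mE=s(1-ct)$ and $nE=t(1-cs)$. Define $m,n\in\KK=\CC(a,b,c)$ by
requiring that $(s,t)=(a,b)$ is a solution. The two equations describe distinct
irreducible curves of bidegree $(1,1)$. So there is exactly one further
solution, and it is defined over $\KK$.

For a real picture take $a=1/(c\sigma)$ and $b=1/(c\tau)$ with
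$\sigma,\tau<1<\sigma+\tau$, and let $c\to0$. Then
\[
 (m:n:1)\longrightarrow(1-\tau:1-\sigma:\sigma+\tau-1).
\]
So $m,n>0$, and any one of $m,n,1$ can be made the smallest. The curves $s=0$,
$t=0$ and $E=0$ bound a triangle far from the lines $s=a$ and $t=b$. The maximum
of $F$ on it is the second critical point. Being distinct, both critical points
are nondegenerate. The second is thus a center, and the triangle is a cell.

The line $L_4$ is contracted to the critical point $(a,b)$, so $F-F(a,b)$
vanishes to order exactly $2$ along it. Therefore
\[
 \omega=\frac{L_1L_2L_3Q}{L_4}\,\frac{dF}F
\]
is a polynomial form of degree $3$ with isolated zeros and integral curve $U$.
If $\theta\in V$ also has the sextic $U$ as an integral curve, then
$\omega\wedge\theta$ is a constant multiple of $U\,dx\wedge dy$. It vanishes at
the center, so $\theta\in\CC\omega$.

We find ten conditions on the forms $\theta=L_1L_2L_3\,\zeta$, where
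$\zeta=\sum_{i=1}^3\beta_i/L_i$ and the forms $\beta_i$ have linear
coefficients. Let such a $\theta$ lie in $T$. With $\mu=L_4/(L_1L_2L_3Q)$ we
have $\mu\theta=(s-a)\zeta/E$.

\smallskip
{\sl The lines.} On $s=0$ we have $y=(b-t)/a$, and $\beta_1$ restricts to
$r_1(t)\,dt$. On $t=0$ we have $y=b/(a-s)$, and $\beta_3$ restricts to
$r_3(s)\,ds/(s-a)^3$. Here $r_1$ and $r_3$ are linear. Remark \ref{rSide},
applied once with $m$ smallest and once with $n$ smallest, gives
\[
 \int_0^1t^{\frac nm}(1-t)^{\frac1m-1}\frac{r_1\,dt}{t-b}=0,\qquad
 \int_0^1s^{\frac mn}(1-s)^{\frac1n-1}\frac{r_3\,ds}{(s-a)^2}=0 .
\]
The sums $\sum\nu_j$ are $1+(n+1)/m$ and $(m+1)/n$, so $r_1=r_3=0$ by Example
\ref{xLine}. Exchanging $L_1$ and $L_2$ amounts to the change of parameters
$(a,b,c)\mapsto(1/a,bc,1/c)$. Hence each $\beta_i$ restricts to zero on $L_i$.
These are six independent conditions on $\theta$.

\smallskip
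{\sl The conic.} The six conditions hold on the $5$-dimensional space given by
\[
 \zeta=(\kappa_1+\kappa_2y)\frac{dL_1}{L_1}+A\,\frac{dt}t,
 \qquad A(x,y)\text{ linear}.
\]
We show that it meets $T$ in dimension at most $1$. On $E=0$ we have
$s=(1-t)/(1-ct)$, and $s=a$ at $t=b':=(1-a)/(1-ac)$. Furthermore $(s-a)y=t-b$,
and $L_1$ is proportional to $(1-t)(t-b)/(t-b')$. So the finite poles of
$(s-a)\zeta$ are simple and lie among $t=0,1,b,b',1/c$. The last three values
generate $\KK$ and can serve as parameters.

Take $m,n>1$ and $\Psi=s^mt^n$. Remark \ref{rSide} gives
$\int_0^1\Psi\,(s-a)\zeta=0$, and Proposition \ref{pMove} gives
\[
 (s-a)\zeta=dN+N\,d\Psi/\Psi\qquad\text{on } E=0
\]
with $N\in\KK[t]$. The right side is regular at $b$ and $b'$, so the residues
there show that $\kappa_1=\kappa_2=0$. The left side is then regular at $t=1$
and is $O(1)\,dt$ at infinity. Hence $N$ is a constant multiple of $1-t$. Since
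$N$ determines $A$, we have four more conditions, and $\dim T\le20-6-4=10$.
\end{constr}

\begin{constr}[cases 9.8 and 9.10]\label{cQuartic}
Both cases come from Dulac's quadratic center with a conic and a cubic. Put
$C_2=x+y^2$, $C_3=2y^3+3xy-3y+c$ and
\[
 \omega_0=2C_2\,dC_3-3C_3\,dC_2=3(3y-xy-c)\,dx+6(x^2-x+2y^2-cy)\,dy .
\]
This form has the integrating factor $C_2^{-5/2}$, the first integral
$J=C_3^2/C_2^3$ and a center at $(1,c/2)$. The integral curve $C=C_3^2-4C_2^3$
is a quartic, parametrized by
\[
 y=\frac{c-2z^3}{3(z^2+1)},\qquad x=z^2+2yz .
\]
It has cusps at the three points $C_2=C_3=0$, where $z^3+3z+c=0$, and it touches
the line at infinity $L$ at $z=\infty$. The cross ratio of these four values
varies with $c$. So a general pair of a $3$-cuspidal quartic and a tangent is
projectively equivalent to some $(C,L)$. Also $C^{-5/6}=C_2^{-5/2}(J-4)^{-5/6}$
is an integrating factor.

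Let $\sW_d$ be the space of forms $\sum_{i=0}^2\Theta_i\,dx_i$ with $\Theta_i$
homogeneous of degree $d+1$ and $\sum x_i\Theta_i=0$. In an affine chart its
elements are the sums of a form of degree $\le d$ and a form
$g\,(x\,dy-y\,dx)$, with $g$ homogeneous of degree $d$. The line at infinity is
an integral curve if and only if $g=0$. Let $\Omega\in\sW_2$ correspond to
$\omega_0$, and let $\ell$ be a general line. Then $\ell\Omega\in\sW_3$ gives
case 9.10 in the chart $L=1$ and case 9.8 in the chart $\ell=1$. The form
$C^{-5/6}L^{-2/3}\Omega$ is homogeneous of degree $0$ and closed, which yields
both integrating factors.

There are no other forms. Work in the chart $L=1$. If $\theta$ has degree $2$
and integral curve $C$, then $\omega_0\wedge\theta=MC\,dx\wedge dy$ with $M$
constant, and evaluation at the center gives $M=0$. In case 9.8, $\theta$ has
degree $3$ and integral curves $C$ and $\ell$. Now $M$ is linear. It vanishes at
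the center and at the two points where $\omega_0$ is tangent to $\ell$, so again
$M=0$. Thus $\theta\in\CC\omega_0$ and $\theta\in\CC\ell\omega_0$, respectively.

To bound $T$ we take $c=0$. Put $Z=C_2^{-1/2}$ and $X=yZ$; compare \cite{GI} for
this kind of substitution. Then
\[
 C_3/C_2^{3/2}=3XW,\qquad W=1-\tfrac13X^2-Z^2,\qquad
 C_2^{-5/2}dx\wedge dy=dW\wedge dX .
\]
So a general level curve $\Gamma$ of $J$ is an irreducible sextic, birational to
the smooth cubic $XW=h$ in the $(X,Z)$-plane. Irreducibility persists for
general $c$, and $\omega_0$ has only finitely many integral lines and quartics.
The line $X=0$ and the conic $W=0$ meet in two points, one of which is the
center. Hence $\gamma_h$ does not separate the cubic.

\smallskip
{\sl The line $\ell$.} The parameters are now the coefficients of $\ell$. Let
$\Theta\in\sW_3$ depend rationally on them and have vanishing periods with
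respect to $\ell\Omega$. We claim that $\Omega\wedge\Theta$ vanishes at every
point of $\ell$. Since $dJ/J=L\Omega/(C_2C_3)$, the form
$L\Theta/(\ell C_2C_3)$ has integral zero over $\gamma_h\subset\Gamma$. Its
residues at the points $p_1,\dots,p_6$ of $\ell\cap\Gamma$ are the values of the
rational function
\[
 \rho=\frac{L}{C_2C_3}\cdot\frac{\Omega\wedge\Theta}{\Omega\wedge d\ell}
 \qquad\text{on }\ell .
\]
Move $\ell$ so that $p_2$ stays fixed and $p_1$ runs through a closed path on
$\Gamma$ that crosses $\gamma_h$ once. The integral remains zero, and the cycle
acquires small circles about the $p_i$. So $\sum n_i\rho(p_i)=0$ with integers
$n_i$, where $n_1=\pm1$ and $n_2=0$. The monodromy group of the line sections of
an irreducible plane curve is the full symmetric group
\cite[Chapter III, \S1]{ACGH}. Transposing $p_1$ and $p_2$ gives
$\rho(p_1)=\rho(p_2)$, and then all $\rho(p_i)$ agree. Thus $\rho$ is a rational
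function of $J|_\ell$.

As $\ell$ is general, $C_2C_3\,\Omega\wedge d\ell$ has only simple zeros on
$\ell$, and each of them is a ramification point of $J|_\ell$. A function of
$J|_\ell$ cannot have a simple pole at such a point. So $\rho$ is constant. It
vanishes at $\ell\cap L$, and the claim follows.

In case 9.8, $\ell$ is an integral curve of $\Theta$ but not of $\Omega$. The
claim then gives $\Theta=\ell\Theta'$ with $\Theta'$ in the $15$-dimensional
space $\sW_2$. In case 9.10 it gives $\theta=\ell'\omega_0+\ell\theta'$, since
$\omega_0$ has no zeros on $\ell$. Here $\ell'$ is linear and matters only
modulo $\ell$, and $\theta'$ lies in the $12$-dimensional space of forms of
degree $\le2$. Both $\Theta'$ and $\theta'$ have vanishing periods with respect
to $\omega_0$.

\smallskip
{\sl Forms of degree $2$.} For $\mu=C_2^{-5/2}$ and $\theta'=P\,dx+Q\,dy$ the
function $D$ in \eqref{eDiagonal} is $Q_x-P_y-\frac52(Q-2yP)/C_2$. Using
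$y=X/Z$, $x=(1-X^2)/Z^2$ and $Z^2=1-W-\frac13X^2$, the binomial series gives:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|ccccc|}
\hline
\theta' & D & D_{00}&D_{11}&D_{22}&D_{33}&D_{44}\\ \hline
-\frac23C_2\,dy & 1 & 1&0&0&0&0\\
y^2dx-2xy\,dy & X/Z & 0&\frac12&0&\frac{35}{96}&0\\
3y^2dx-4xy\,dy & 5X^3/Z & 0&0&0&\frac{25}{16}&0\\
xy\,dx & (1-X^2)(5X^2-1)/Z^2 & -1&0&5&0&\frac{10}3\\
2y^2(x\,dy-y\,dx) & X^2(3-5X^2)/Z^2 & 0&0&3&0&0\\ \hline
\end{array}
\]
The five rows are independent. All five forms lie in $\sW_2$, and the first four
have degree $2$. Hence $\dim T\le15-5=10$ in case 9.8, and
$\dim T\le2+(12-4)=10$ in case 9.10.
\end{constr}

This completes the proof of Theorem \ref{tMain}. Table \ref{tOverview} records
where the ten conditions on $V$ come from.

\begin{table}[h]
\begin{tabular}{|c|l|}
\hline
case & conditions\\ \hline
9.6 & $2+2+2$ from the lines, $4$ from the conic\\
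9.8 & $5$ from the line $\ell$, $5$ in degree $2$\\
9.9 & $4$ from the parabola, $2+2+2$ from the lines\\
9.10 & $6$ from the line $\ell$, $4$ in degree $2$\\
9.14 & $4$ from the parabola, $2$ from the line, $4$ on the remaining forms\\
\hline
\end{tabular}
\medskip
\caption{The ten conditions that cut out $T$.}\label{tOverview}
\end{table}

\end{document}
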